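\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\hybrid}{\ensuremath{\mathsf{Hybrid}}\xspace}
\newcommand{\hybridzero}{\ensuremath{\mathsf{Hybrid}_0}\xspace}
\newcommand{\kdis}{$k$\textsc{-dissemination}\xspace}
\DeclareMathOperator{\low}{low}

\title{A Short Proof of Universally Optimal Broadcasting\\
in the HYBRID Distributed Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \hybrid model, nodes communicate without limit along the edges of a
graph and at a low rate with arbitrary other nodes. Chang, Hecht, and
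Leitersdorf showed that broadcasting $k$ messages in this model takes
$\tilde\Theta(T_k)$ rounds on every graph and for every placement of the
messages, where $T_k$ measures how slowly the balls of the graph grow. Their
upper bound is deterministic and holds even if nodes initially know only the
identifiers of their neighbors.

We give a short proof of this theorem that relies on no outside result. The
algorithm has a single routine, pointer doubling on a permutation, in which a
pointer is a list of identifiers and is shipped together with the data. The
routine builds its own overlay, finds its own parameters, and delivers the
messages. It needs no virtual trees, no partition into balanced clusters, and
no matching between clusters. The algorithm takes $O(T_k\log^2 n)$ rounds with
two global messages per node per round. A counting argument without case
distinctions gives the lower bound $\Omega(T_k/\log n)$.
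\end{abstract}

\section{Introduction}

We revisit the problem of making $k$ messages, scattered arbitrarily over an
$n$-node network, known to all of its nodes. Chang, Hecht, and
Leitersdorf~\cite{CHL} determined the complexity of this problem in the \hybrid
model, on every graph, up to polylogarithmic factors. Our goal is a proof of
their theorem that can be checked from first principles in a few pages.

\paragraph{Hybrid Networks.}
The \hybrid model~\cite{AHKSS} offers two ways to communicate. The \emph{local}
network is a graph $G$ whose edges have unlimited bandwidth. The \emph{global}
network connects all pairs of nodes, but a node can use it for only $\log n$
short messages per round. In the weaker model \hybridzero, a node must also
learn an identifier before it can send a global message to it.

\paragraph{Broadcasting in \hybrid.}
In $t$ rounds, the nodes within distance $t$ of a node $v$ can each receive
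about $t$ messages globally, and in $t$ more rounds they can hand all of them to
$v$. This suggests that broadcasting takes as long as the least $t$ for which
every ball of radius $t$ has $k/t$ nodes. The difficulty is to make distant
balls cooperate deterministically, without overloading any node, when they do
not know each other's identifiers.

\paragraph{Universal Optimality.}
An algorithm is \emph{universally optimal}~\cite{GKP,HWZ} if, on each instance,
it is within a polylogarithmic factor of the best algorithm tailored to that
instance. Here the tailored algorithm may know the graph and where each message
starts. Only the contents of the messages are hidden from it.

\paragraph{Roadmap.}
The rest of this section states the results and compares the proof with earlier
work. Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} proves
the lower bound and then the upper bound.

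\subsection{Our Contributions}

The problem and the parameter are those of~\cite{CHL}. We write $B_t(v)$ for the
set of nodes at most $t$ hops from $v$, and $D$ for the diameter of $G$.

\begin{definition}[\kdis]\label{def:kdis}
The input is a set $M$ of $k\ge1$ messages of $O(\log n)$ bits, each held by one
node. A node may hold any number of them. Every node must output $M$.
\end{definition}

\begin{definition}[Broadcast Quality]\label{def:tk}
Let $T_k(v)$ be the least integer $t\ge1$ with $t\,|B_t(v)|\ge k$, or $D$ if
that is smaller. Let $T_k=\max_{v}T_k(v)$.
\end{definition}

The main result of~\cite{CHL} is a lower bound of $\tilde\Omega(T_k)$ together
with an upper bound of $\tilde O(T_k)$, where the tilde hides polylogarithmic
factors. We prove both, with these factors made explicit.

\paragraph{Lower Bound.}

\begin{restatable}{theorem}{kdisLB}\label{thm:lb}
Fix any graph $G$, any $k$, and any placement of the $k$ messages, and let all
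of these be known to every node. A \hybrid algorithm that solves \kdis with
probability at least $1/2$, whatever the contents of the messages, needs
$\Omega(T_k/\log n)$ rounds.
\end{restatable}

We find two disjoint balls inside one ball that has few nodes. At least half of
the messages start outside one of the two, and its center can learn them only
from global messages received in that ball. Counting these proves the theorem.
The argument allows arbitrary coding, and it replaces the four cases
of~\cite{CHL}.

\paragraph{Upper Bound.}

\begin{restatable}{theorem}{kdisUB}\label{thm:ub}
There is a deterministic \hybridzero algorithm that solves \kdis in
$O(T_k\log^2n)$ rounds. The nodes need not know $k$, $T_k$, or $D$, and each of
them sends and receives at most two global messages per round.
\end{restatable}

The simplification lies mainly here. The proof in~\cite{CHL} first builds a
shallow virtual tree, by wrapping the overlay theorem of~\cite{GHSS} in a degree
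reduction and a merging loop, and uses the tree to compute $k$ and $T_k$. It
then forms clusters around a ruling set, splits them to nearly equal sizes, and
prunes the virtual tree to the cluster leaders. Next, it builds a binary tree
inside each cluster and matches the trees of adjacent clusters level by level.
Finally, it moves the messages up and down the tree of clusters, rebalancing
them at each level.

We keep the ruling set, whose nodes we call leaders, and the idea that nearby
nodes lend their bandwidth to a leader. Three observations replace the rest.

\begin{enumerate}
\item \emph{The address of a team is no longer than the data it handles.} Each
leader recruits a team of $m$ nearby nodes. Anyone who knows the list of their
identifiers can use $m$ parallel channels to that leader. The list has only $m$
entries, so it can itself be sent through such channels. Teams therefore pass
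around pointers to other teams, and no matching procedure is needed.

\item \emph{A permutation can serve as the overlay.} Powers of a permutation are
permutations, so pointer doubling causes no congestion. Taking unions is
insensitive to repetition, so it is harmless to wrap around a cycle, and no root
is needed. Two cycles are merged by exchanging two pointers. If each leader
occupies two positions in the permutation, one for initiating merges and one for
accepting them, then all merges of a phase can be done at once.

\item \emph{One primitive is enough.} We show how all nodes can learn the $q$
smallest of the items they hold. For $q=1$ this computes the minimum ball size,
which is the only statistic we need. For larger $q$ it delivers the messages,
and an answer with fewer than $q$ items certifies that none is missing.
\end{enumerate}

\paragraph{Corollaries.}
Since a \hybridzero algorithm also runs in \hybrid, the two theorems give the
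following.

\begin{corollary}
In both \hybrid and \hybridzero, the algorithm of Theorem~\ref{thm:ub} is
universally optimal up to a factor of $O(\log^3 n)$.
\end{corollary}

We do not revisit the applications to aggregation, distances, and cuts that are
developed in~\cite{CHL}.

\subsection{Further Related Work}

\paragraph{\hybrid.}
Dissemination bounds in terms of $\sqrt k$ appear in~\cite{AHKSS,AG}. The
paper~\cite{CHL} was later merged with work of Schneider into~\cite{CHLS}, where
$T_k$ is called the neighborhood quality $\mathcal{NQ}_k$. These two papers are
the closest to ours. To our knowledge, \cite{CHLS} retains the algorithm
outlined above, and no other proof of the upper bound has appeared. Borrowing
the bandwidth of nearby nodes goes back at least to the helper sets of Kuhn and
Schneider~\cite{KS20}.

Bounding the information that enters a ball is the standard method for \hybrid
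lower bounds~\cite{AHKSS}, formalized as the node communication problem
in~\cite{KS22}. As we recall it, the lower bound of~\cite{CHLS} reduces to that
problem and also chooses between two nearby centers. We claim no new idea in
Section~\ref{sec:lb}, which is included to make the proof complete.

\paragraph{Overlay Networks.}
Gmyr et al.~\cite{GHSS} and Feldmann et al.~\cite{FHS} combine
Bor\r{u}vka-style merging with Euler tours and pointer jumping to build overlays
and spanning trees deterministically in $O(\log^2n)$ rounds. Faster randomized
constructions are given in~\cite{GHSW,HKI}. Our Lemma~\ref{lem:cycle} belongs to
the first line of work, but it maintains only the tour and never a tree.

\paragraph{Classical Tools.}
The ruling set algorithm is that of Awerbuch, Goldberg, Luby, and
Plotkin~\cite{AGLP}. Pointer doubling is due to Wyllie~\cite{Wyllie}, and the
rule for selecting edges is Bor\r{u}vka's~\cite{Boruvka}. Joining cycles by
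exchanging successors along a spanning tree comes from parallel algorithms for
Euler circuits~\cite{AV,AIS}. We prove everything we use from these sources. Our
contribution is the way they are combined in the three observations above.

\section{Preliminaries}\label{sec:prelim}

The graph $G=(V,E)$ is undirected and connected, and distances count hops in
$G$. Logarithms are to base $2$. We assume $n=|V|\ge4$, so that $\log n\ge2$.

\paragraph{Model Definitions.}
Computation proceeds in synchronous rounds. In a round, a node may compute
arbitrarily and send any amount of data to each neighbor in $G$. It may also
send up to $\log n$ global messages of $O(\log n)$ bits, and no node may be the
target of more than $\log n$ of them. In \hybrid, the identifiers are
$1,\dots,n$, and any node can be addressed. In \hybridzero, they are arbitrary
distinct strings of a commonly known length $b=O(\log n)$, so $n\le2^b$. A node
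then starts with its own identifier and those of its neighbors, and can address
only identifiers it has learned.

\paragraph{Communication Primitives.}
In \emph{flooding}, nodes repeatedly forward all they have heard to their
neighbors. In $r$ rounds of flooding, every node $v$ learns $B_r(v)$ and
whatever the nodes of $B_r(v)$ wish to tell it.

\paragraph{Miscellaneous.}
A \emph{word} is a string of a fixed length $O(\log n)$ that is large enough for
a message of $M$, a pair of identifiers, or a number up to $n$. One word is
reserved for padding. A global message carries a word and one more bit. Words
are ordered as binary numbers. For a set $X$ of words, $\low_q(X)$ is the set of
its $q$ smallest elements, or $X$ itself if $|X|<q$. An element discarded from
$X$ or from $Y$ has $q$ smaller elements in $X\cup Y$, and hence
\begin{equation}\label{eq:low}
\low_q\bigl(\low_q(X)\cup\low_q(Y)\bigr)=\low_q(X\cup Y).
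\end{equation}

\section{Universally Optimal Broadcast}\label{sec:main}

\subsection{Basic Properties of \texorpdfstring{$T_k$}{Tk}}

By definition $1\le T_k\le D$. Each bound uses one further fact.

\begin{lemma}\label{lem:basic}
\emph{(a)} Some node $v$ satisfies $(T_k-1)\,|B_{T_k-1}(v)|<k$.
\emph{(b)} If $T_k<D$, then $t\,|B_t(v)|\ge k$ for every node $v$ and every
$t\ge T_k$.
\end{lemma}

\begin{proof}
For (a), take $v$ with $T_k(v)=T_k$ and use the minimality of $T_k(v)$. For (b),
we have $T_k(v)<D$, so the inequality holds at $t=T_k(v)\le T_k$, and its left
side increases with $t$.
\end{proof}

\subsection{Lower Bound}\label{sec:lb}

\kdisLB*

\begin{proof}
Write $T=T_k$, and suppose that the algorithm takes $\tau<T/4$ rounds, as
otherwise we are done. Let the $i$-th message be $(i,z_i)$, where the $z_i$ are
independent uniform strings of $\beta=\lceil\log n\rceil+2\ge4$ bits. These
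messages have $O(\log n)$ bits, because Definition~\ref{def:kdis} forces
$k\le\mathrm{poly}(n)$. Let $\gamma=O(\log^2n)$ bits suffice to describe the
global messages that one node receives in one round.

Take $v$ from Lemma~\ref{lem:basic}(a). Some node is at distance at least
$D/2\ge T/2$ from $v$, so there is a node $w$ at distance exactly
$\lceil T/2\rceil>2\tau$. The balls $B_\tau(v)$ and $B_\tau(w)$ are disjoint.
Hence, for some $x\in\{v,w\}$, there are $s\ge k/2$ messages that start outside
$B=B_\tau(x)$.

By averaging, we can fix the random bits of the algorithm and the messages
starting inside $B$ so that $x$ answers correctly for at least half of the
$2^{\beta s}$ values of the other messages. The initial states in $B$ are now
fixed. By induction on $j$, the states of the nodes in $B_{\tau-j}(x)$ after
round $j$ are determined by the global messages received in $B$ up to that
round. So $x$ has at most $2^{\gamma\tau|B|}$ possible outputs. Different values
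of the messages require different outputs, and therefore
\[
\gamma\tau|B|\;\ge\;\beta s-1\;\ge\;\beta k/4 .
\]
In particular $\tau\ge1$, so $T>4$ and $\lceil T/2\rceil+\tau<T$. Thus
$B\subseteq B_{T-1}(v)$, which gives $|B|<k/(T-1)$. Substituting,
$\tau>\beta(T-1)/(4\gamma)=\Omega(T/\log n)$.
\end{proof}

\subsection{Upper Bound}\label{sec:ub}

\kdisUB*

The algorithm is a loop around the following primitive.

\begin{lemma}[Gathering]\label{lem:gather}
Let $t\ge0$ and $m\ge1$ be integers known to all nodes, such that
$|B_t(v)|\ge m$ for every $v$, and put $q=m(t+1)$. Let each node $v$ hold a set
$X_v$ of words. Then all nodes can learn $\low_q(\bigcup_vX_v)$
deterministically in $O((t+1)b^2)$ rounds of \hybridzero, each sending and
receiving at most two global messages per round.
\end{lemma}

We fix such $t$, $m$, and $q$ until this lemma is proved. Every step below is
allotted a number of rounds that depends only on $t$ and $b$, so the nodes stay
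synchronized.

\begin{lemma}[Ruling set~\cite{AGLP}]\label{lem:ruling}
In $2tb$ rounds, the nodes can select a set of \emph{leaders} such that any two
leaders are more than $2t$ apart and every node is within distance $2tb$ of a
leader.
\end{lemma}

\begin{proof}
Initially all nodes are candidates. In step $j=1,\dots,b$, a candidate whose
$j$-th identifier bit is $1$ withdraws if there is a candidate within distance
$2t$ whose $j$-th bit is $0$. A step takes $2t$ rounds of flooding. The leaders
are the candidates that remain. Two nodes within distance $2t$ differ in some
bit $j$, so they do not both survive step $j$. A node that withdraws is within
distance $2t$ of a node that survives that step, so each step increases the
distance from any node to the nearest candidate by at most $2t$.
\end{proof}

\paragraph{Teams and ports.}
Each leader $u$ chooses a list of $m$ distinct nodes of $B_t(u)$, its
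\emph{team}, and informs them. This takes $2t$ rounds. Teams are disjoint, since
leaders are more than $2t$ apart.

Each leader $u$ simulates two \emph{ports}, $u^+$ and $u^-$. The \emph{address}
of a port consists of its sign and the identifiers of its leader's team, in
order. A permutation $\sigma$ of the ports is \emph{stored} if every port $p$
knows the address of $\sigma(p)$. A \emph{parcel} consists of an address and a
set of at most $q$ words. An address has $m+1\le2q$ words, so we may pad every
parcel to exactly $3q$ words.

The next lemma is the only place where the global network is used.

\begin{lemma}[Transfer]\label{lem:transfer}
If $\sigma$ is stored, then all ports $p$ can simultaneously send a parcel to
$\sigma(p)$ in $O(t+1)$ rounds. Every node sends and receives at most two global
messages per round.
\end{lemma}

\begin{proof}
Port $p$ cuts its parcel into $m$ pieces of $3(t+1)$ words. In $t$ rounds of
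flooding, it gives the $i$-th piece and the address of $\sigma(p)$ to the $i$-th
member of its team. That member now knows the identifier of the $i$-th member of
the team of $\sigma(p)$, and sends it the piece, one word per round, marked with
the sign of $\sigma(p)$. After $t$ more rounds of flooding, $\sigma(p)$ has all
the pieces. A node is in at most one team, a team serves two ports, and each
port sends one parcel and receives one. This gives the bound of two messages.
\end{proof}

\begin{lemma}[Doubling]\label{lem:doubling}
Let $\pi$ be stored, and let each port $p$ hold a set $Y_p$ of words. In
$O((t+1)b)$ rounds, every port can learn $\low_q(\bigcup_{p\in C}Y_p)$, where
$C$ is its cycle of $\pi$.
\end{lemma}

\begin{proof}
We maintain that after $j$ steps, $\sigma=\pi^{2^j}$ is stored in addition to
$\pi$, and each port $p$ knows
\[
Z_p=\low_q\bigl(Y_p\cup Y_{\pi(p)}\cup\dots\cup Y_{\pi^{2^j-1}(p)}\bigr).
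\]
This holds for $j=0$. A step uses Lemma~\ref{lem:transfer} twice. First, each
$p$ sends its own address to $\sigma(p)$, after which $\sigma^{-1}$ is stored.
Second, $\sigma(p)$ replies to $p$ with $Z_{\sigma(p)}$ and the address of
$\sigma(\sigma(p))$. Now $\sigma^2$ is stored, and $p$ replaces $Z_p$ by
$\low_q(Z_p\cup Z_{\sigma(p)})$, which restores the invariant by~\eqref{eq:low}.
There are at most $2n\le2^{b+1}$ ports, so after $b+1$ steps the union runs over
the whole cycle of $p$.
\end{proof}

It remains to put all ports on one cycle.

\begin{lemma}[Merging]\label{lem:cycle}
In $O((t+1)b^2)$ rounds, the ports can store a permutation that consists of a
single cycle.
\end{lemma}

\begin{proof}
Let $H$ be the graph on the leaders in which two are adjacent if their distance
in $G$ is at most $4tb+1$. Flooding simulates a round of communication on $H$ in
$4tb+1$ rounds. The graph $H$ is connected: map each node of $G$ to a nearest
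leader, and note that the ends of an edge of $G$ are mapped to equal or adjacent
leaders. We order the edges of $H$ by writing each as a word, with the smaller
identifier first.

Start with the permutation $\pi$ that interchanges $u^+$ and $u^-$ for every
leader $u$. Cycles will only be merged, so the two ports of a leader always
share a cycle, and we say that the leader lies on it. Repeat the following phase
$b$ times.
\begin{enumerate}
\item By Lemma~\ref{lem:doubling}, each leader learns the least identifier of a
leader on its cycle. It compares this with its neighbors in $H$, and so learns
which of its edges leave the cycle.
\item By Lemma~\ref{lem:doubling} again, each cycle \emph{selects} the least
edge of $H$ leaving it, if there is one, and directs it outward. An edge
selected from both sides keeps only the direction toward the larger identifier.
\item For each selected edge $u\to v$, exchange the values of $\pi(u^+)$ and
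$\pi(v^-)$.
\end{enumerate}

\emph{Implementation of Step 3.} The exchanges for the edges entering $v$
involve only $v^-$ and the ports $u^+$ of the tails of those edges. A leader is
the tail of at most one selected edge, so these sets of ports are disjoint for
different $v$. Hence each $v$ can collect the addresses stored at its set of
ports, perform its exchanges one by one, and return the results. This takes
$O(1)$ rounds on $H$, and has the same effect as performing all exchanges of the
phase in some sequential order. A phase therefore takes $O((t+1)b)$ rounds.

\emph{Progress.} Regard the selected edges as undirected edges between the
cycles present at the start of the phase. They form a forest, since the largest
edge of a circuit would not be the least edge leaving either of its ends.
Exchanging the successors of two ports on different cycles joins these two
cycles and leaves the others unchanged. As the selected edges form a forest,
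each exchange in the sequence does act on two different cycles. So each tree of
the forest becomes one cycle.

If there are at least two cycles, then each of them selects an edge, because $H$
is connected. The number of cycles then drops by at least half. It is at most
$n\le2^b$ initially, so one cycle remains after $b$ phases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gather}]
Select the leaders and their teams, and store a single cycle by
Lemma~\ref{lem:cycle}. Flood the sets $X_v$ for $2tb$ rounds, and let each
leader give its ports the union of the sets it has seen. By
Lemma~\ref{lem:ruling}, every $X_v$ reaches some leader. By
Lemma~\ref{lem:doubling}, all leaders then learn $\low_q(\bigcup_vX_v)$. Another
$2tb$ rounds of flooding bring this set to all nodes.
\end{proof}

We can now complete the proof of the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The nodes do the following for $t=1,2,4,\dots$
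\begin{enumerate}
\item Each node $v$ learns $|B_t(v)|$ in $t$ rounds of flooding.
\item All nodes learn $m=\min_v|B_t(v)|$. For this they apply
Lemma~\ref{lem:gather} to the sets $\{|B_t(v)|\}$ with parameters $0$ and $1$,
for which its hypothesis is trivially true.
\item They apply Lemma~\ref{lem:gather} to the messages with parameters $t$ and
$m$, and learn $\low_q(M)$ for $q=m(t+1)$. If this set has fewer than $q$
elements, they output it and halt.
\end{enumerate}
All nodes see the same set in Step~3, so they halt together. If it has fewer
than $q$ elements, then it equals $M$, so the output is correct.

In parallel, the nodes flood the messages and their lists of neighbors. After
$D$ rounds, everyone has all of them. A node recognizes that it has all the
lists once it holds the list of every identifier mentioned in them, and it can
then compute $D$. If the loop is still running at the end of round $D$, all
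nodes output $M$ and halt at that time. This proves the theorem when $T_k=D$.

Suppose that $T_k<D$. For $t\ge T_k$, Lemma~\ref{lem:basic}(b) gives
$q>mt\ge k$, so the test in Step~3 succeeds. The loop thus only reaches values
$t<2T_k$. Iteration $t$ takes $O(tb^2)$ rounds, and the sum over the powers of
two below $2T_k$ is $O(T_kb^2)=O(T_k\log^2n)$.
\end{proof}

\begin{remark*}
One may instead identify each message by its origin and a serial number, so that
contents can repeat and $k$ is unbounded. The proof of Theorem~\ref{thm:lb} is
unchanged, with this label in place of $i$. In the algorithm, attach the origin
and a $2b$-bit serial number to each message, and let a node enter at most
$2^{2b}$ of its messages into the loop. If some node has more, then $k>n^2$ and
so $T_k=D$. The test in Step~3 then requires $n(t+1)\ge q>2^{2b}\ge n^2$, hence
$t\ge n>D$. The parallel flooding therefore ends the run first, with the correct
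output.
\end{remark*}

\end{document}
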